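\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\title[An elementary proof of Bernstein theorems]
{An elementary proof of the Bernstein theorems for entire self-shrinking solutions to Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the three Bernstein theorems of Huang--Ou--Wang for entire $C^2$ self-shrinking solutions in $(\R^n\times\R^n,g_\tau)$. It uses the dilations of the solution and a single barrier, and needs neither elliptic regularity nor the strong maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

For $\tau\in[0,\frac\pi2]$, equip $\R^n\times\R^n$ with Warren's metric \cite{WM}
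\[
g_\tau=\sin\tau\sum_{i=1}^n(dx_i^2+dy_i^2)+2\cos\tau\sum_{i=1}^n dx_i\,dy_i .
\]
Put $a=\cot\tau$ and $b=\sqrt{|a^2-1|}$. For a real symmetric matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, write $F_\tau(A)=\sum_i f_\tau(\lambda_i)$, where
\[
f_\tau(\lambda)=\left\{
\begin{aligned}
&\tfrac12\ln\lambda, &&\tau=0,\\
&\frac{\sqrt{a^2+1}}{2b}\ln\frac{\lambda+a-b}{\lambda+a+b}, &&0<\tau<\tfrac\pi4,\\
&-\frac{\sqrt2}{1+\lambda}, &&\tau=\tfrac\pi4,\\
&\frac{\sqrt{a^2+1}}{b}\arctan\frac{\lambda+a-b}{\lambda+a+b},\quad &&\tfrac\pi4<\tau<\tfrac\pi2,\\
&\arctan\lambda, &&\tau=\tfrac\pi2.
\end{aligned}\right.
\]
On the level of potentials, the mean curvature flow of spacelike gradient graphs is $v_t=F_\tau(D^2v)$; see \cite[Section 2]{HOW}. Its self-shrinking solutions $v=-t\,u(x/\sqrt{-t})$ are those whose profile satisfies
\begin{equation}\label{shrinker}
F_\tau(D^2u)=-u+\frac12\langle x,Du\rangle,\qquad x\in\R^n.
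\end{equation}
The Bernstein problem asks whether necessarily
\begin{equation}\label{quadratic}
u(x)=-F_\tau(A)+\frac12\langle x,Ax\rangle,\qquad A=D^2u(0).
\end{equation}

For $\tau=0$, Huang--Wang \cite{HW} and Chau--Chen--Yuan \cite{CCY} answered this for convex solutions under a lower bound on the Hessian at infinity. Ding--Xin \cite{DX} removed that hypothesis, and Wang \cite{WW} found a pointwise proof of their theorem.

For $\tau=\frac\pi2$, the partial results of \cite{CCH,HW} were followed by the theorem of Chau--Chen--Yuan \cite{CCY}, which covers all smooth entire solutions. Other proofs appear in \cite{DX,LXY}.

The intermediate angles were settled by Huang--Ou--Wang \cite[Theorems 1.1--1.3]{HOW}. The purpose of this paper is to simplify the proof of their results, which are as follows.

\begin{theorem}\label{t1}
Let $\tau=\frac\pi4$. Every solution $u\in C^2(\R^n)$ of \eqref{shrinker} with $D^2u>-I$ or $D^2u<-I$ is given by \eqref{quadratic}.
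\end{theorem}

\begin{theorem}\label{t2}
Let $0<\tau<\frac\pi4$. Every solution $u\in C^2(\R^n)$ of \eqref{shrinker} with $D^2u>-(a-b)I$ or $D^2u<-(a+b)I$ is given by \eqref{quadratic}.
\end{theorem}

\begin{theorem}\label{t3}
Let $\frac\pi4<\tau<\frac\pi2$. Every solution $u\in C^2(\R^n)$ of \eqref{shrinker} is given by \eqref{quadratic}.
\end{theorem}

In \cite{HOW}, the first theorem is proved by a Legendre transform and an integral estimate, the second by a barrier made from the solution, and the third by reduction to \cite{CCY}. We deduce all three, and the case $\tau=\frac\pi2$, from one statement.

\begin{theorem}\label{t4}
Let $F$ be a $C^1$ function on an open set $U$ of real symmetric $n\times n$ matrices, with gradient $DF$. Suppose that
\begin{itemize}
\item[(i)] $DF$ is positive definite at each point of $U$;
\item[(ii)] $F$ is bounded above;
\item[(iii)] $\tr DF$ is bounded on $\{F\ge c\}$ for each $c\in\R$.
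\end{itemize}
If $u\in C^2(\R^n)$ satisfies $D^2u\in U$ and
\begin{equation}\label{general}
F(D^2u)=-u+\frac12\langle x,Du\rangle
\end{equation}
on $\R^n$, then $u(x)=-F(A)+\frac12\langle x,Ax\rangle$ with $A=D^2u(0)$.
\end{theorem}

For $u\in C^3$ this is a recent theorem of Pan--Wang \cite[Theorem 1.2]{PW}, who also note that their results recover Theorem \ref{t1}. Theirs is the closest earlier work. Conditions (i)--(iii) are due to them, in an equivalent form, and so is the observation that the coefficients need to be controlled only on a superlevel set of the phase $\phi=F(D^2u)$. The strategy of proving that $\phi$ is constant goes back to \cite{CCY}.

The shortest earlier route to Theorems \ref{t1}--\ref{t3} that we know is the one indicated in the closing remark of \cite{PW}. For $C^2$ solutions it runs as follows. One first invokes the interior regularity theory, which rests on the $L^p$ and Schauder estimates \cite{GT}, in order to differentiate the equation. One then confines the maximum points of $\phi-\varepsilon|x|^2$ to a compact set and lets $\varepsilon\to0$ to see that $\phi$ attains its supremum. Finally one invokes Hopf's strong maximum principle.

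Our proof is simpler in two respects.
\begin{enumerate}
\item We do not show that $\phi$ attains its supremum. If $\phi$ is not constant, one explicit function is a strict supersolution on a \emph{whole} superlevel set of $\phi$, and a single point of contact gives a contradiction. This step is about as long as the penalization step above, but it replaces the strong maximum principle as well.
\item We take no third derivative of $u$. The inequality needed at the point of contact follows by comparing $u$ with $s^{-2}u(sx)$. Hence the regularity theory, on which \cite{HOW} also relies, is not needed.
\end{enumerate}
As a result, the proof uses only calculus and linear algebra.

\begin{rem}
Both steps adapt classical devices. Making a radial barrier strongly concave along the radius is the idea of Hopf's lemma \cite[Section 3.2]{GT}; here the same barrier also grows at infinity. Transferring a contact point to approximating functions is the usual stability argument for viscosity solutions \cite{CIL}. No result from these sources is assumed.
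\end{rem}

Section 2 collects the elementary facts about the phase that we need. Section 3 contains the barrier and the proof of Theorem \ref{t4}. Conditions (i)--(iii) are checked for Theorems \ref{t1} and \ref{t2} in Section 4, and for Theorem \ref{t3} in Section 5.

\section{The phase of a self-shrinking solution}

The subscripts $i,j$ on functions denote partial derivatives, and repeated indices are summed. Let $F$ and $u$ be as in Theorem \ref{t4}, and set
\[
\phi=-u+\frac12\langle x,Du\rangle,\qquad (F^{ij})=DF(D^2u),\qquad
\mathcal L\psi=F^{ij}\psi_{ij}-\frac12\langle x,D\psi\rangle .
\]
Then $\phi$ is $C^1$, the matrix $(F^{ij})$ is continuous and positive definite, and \eqref{general} says that $F(D^2u)=\phi$. The phase measures how $u$ changes under dilation:
\begin{equation}\label{dilation}
\frac{d}{ds}\,\frac{u(sx)}{s^2}=\frac{2\phi(sx)}{s^3},\qquad s>0.
\end{equation}

For $u\in C^3$, the next proposition is immediate from the identity $\mathcal L\phi=0$ of \cite{CCY}. We prove it for $u\in C^2$.

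\begin{proposition}\label{touch}
If $\psi$ is $C^2$ near $z$ and $\phi-\psi$ has a local maximum at $z$, then $\mathcal L\psi(z)\ge0$.
\end{proposition}

\begin{proof}
After adding $|x-z|^4$ to $\psi$, we may assume that the maximum is strict. By \eqref{dilation}, the $C^2$ functions
\[
w_s(x)=\frac{s^{-2}u(sx)-u(x)}{2(s-1)}
\]
converge to $\phi$ locally uniformly as $s\downarrow1$. So for $s$ near $1$, the function $w_s-\psi$ has a local maximum at a point $z_s$, with $z_s\to z$. There $D^2w_s\le D^2\psi$, that is,
\[
D^2u(sz_s)\le D^2u(z_s)+2(s-1)D^2\psi(z_s).
\]
Both sides tend to $D^2u(z)$. They therefore eventually lie in a ball contained in $U$, on which $F$ is monotone by (i). Thus
\[
\phi(sz_s)-\phi(z_s)\le F\big(D^2u(z_s)+2(s-1)D^2\psi(z_s)\big)-F\big(D^2u(z_s)\big).
\]
Divide by $2(s-1)$ and let $s\downarrow1$. Since $\phi$ and $F$ are $C^1$, we get $\frac12\langle z,D\phi(z)\rangle\le F^{ij}(z)\psi_{ij}(z)$. This is the assertion, because $D\phi(z)=D\psi(z)$.
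\end{proof}

\begin{proposition}\label{euler}
If $\phi$ is constant, then $u(x)=-F(A)+\frac12\langle x,Ax\rangle$ with $A=D^2u(0)$.
\end{proposition}

\begin{proof}
The constant is $F(A)$, so integrating \eqref{dilation} gives
\[
u(sx)+F(A)=s^2\big(u(x)+F(A)\big),\qquad s>0.
\]
Differentiate twice in $s$ and let $s\downarrow0$.
\end{proof}

For the applications we recall how to compute $DF$. Let $J\subset\R$ be open, let $f\in C^1(J)$, and let $U_J$ be the open set of symmetric matrices with all eigenvalues in $J$. Then $F(A)=\sum_i f(\lambda_i)=\tr f(A)$ is $C^1$ on $U_J$, and
\begin{equation}\label{spectral}
DF(A)=f'(A),\quad\text{with eigenvalues } f'(\lambda_1),\dots,f'(\lambda_n).
\end{equation}
For polynomials $f$ this follows from the cyclicity of the trace. The general case follows by approximating $f$ by polynomials in $C^1$ on compact subsets of $J$.

\section{Proof of Theorem \ref{t4}}

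\begin{proof}
By Proposition \ref{euler}, it suffices to show that $\phi$ is constant. Suppose that it is not, and choose $x_0$ and $c$ with $\phi(x_0)<c<\sup\phi$. Put
\[
S=\{\phi\ge c\},\qquad y=x-x_0,\qquad r=|y|.
\]
The set $S$ is closed and omits $x_0$, so $r>\delta$ on $S$ for some $\delta>0$. For $k>0$, the barrier
\[
\psi(x)=\int_\delta^{r}t\,e^{k/t}\,dt
\]
is smooth away from $x_0$, is positive on $S$, and tends to $+\infty$ as $|x|\to\infty$. Since $D\psi=e^{k/r}y$, we have
\begin{equation}\label{barrier}
e^{-k/r}\mathcal L\psi=\Big[\tr(F^{ij})-\frac12\langle x,y\rangle\Big]-k\,\frac{F^{ij}y_iy_j}{r^3}.
\end{equation}
By (iii), the trace is bounded on $S$. Hence the points of $S$ where the bracket is nonnegative form a compact set. The function $F^{ij}y_iy_j/r^3$ is continuous and positive on $S$, so we can fix $k$ large enough that
\begin{equation}\label{strict}
\mathcal L\psi<0\quad\text{on all of } S.
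\end{equation}

On $S$, the continuous function $(\phi-c)/\psi$ is positive somewhere, and by (ii) it tends to $0$ at infinity. It therefore attains a maximum $m>0$ at some $z\in S$. As $\phi(z)>c$, the point $z$ is interior to $S$. Moreover $\phi-m\psi\le c$ on $S$, with equality at $z$. Proposition \ref{touch} gives $m\mathcal L\psi(z)\ge0$, contradicting \eqref{strict}.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}
Let $0<\tau\le\frac\pi4$; at $\tau=\frac\pi4$ we have $a=1$ and $b=0$. Since $f_\tau(-2a-\lambda)=-f_\tau(\lambda)$, the substitution $u\mapsto-u-a|x|^2$ from \cite{HOW} preserves \eqref{shrinker} and \eqref{quadratic}, and it exchanges the two conditions on $D^2u$. So we may assume that $D^2u\in U_J$ with $J=(b-a,\infty)$.

The function $f_\tau$ maps $J$ onto $(-\infty,0)$, and
\[
f_\tau'(\lambda)=\frac{\sqrt{a^2+1}}{(\lambda+a)^2-b^2}
\]
is positive and decreasing on $J$. With \eqref{spectral}, this gives (i) and (ii). If $A\in U_J$ and $F_\tau(A)\ge c$, then $c\le f_\tau(\lambda_i)<0$ for each $i$, because all terms of the sum are negative. Hence $\lambda_i\ge f_\tau^{-1}(c)$ and
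\[
\tr DF_\tau(A)\le n\,f_\tau'\big(f_\tau^{-1}(c)\big).
\]
This is (iii), and Theorem \ref{t4} yields \eqref{quadratic}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}
On its domain $J=\R\setminus\{-a-b\}$, the function $f_\tau$ is bounded and
\[
0<f_\tau'(\lambda)=\frac{\sqrt{a^2+1}}{(\lambda+a)^2+b^2}\le\frac{\sqrt{a^2+1}}{b^2}.
\]
By \eqref{spectral}, conditions (i)--(iii) hold on $U_J$. Theorem \ref{t4}, which does not require $U$ to be connected, yields \eqref{quadratic}.
\end{proof}

\begin{rem}
The same proof applies with $J=\R$ if the arctangent in $f_\tau$ is read as the continuous branch $\arctan\frac{\lambda+a}{b}-\frac\pi4$. It also applies with $J=\R$ to $\tau=\frac\pi2$, where $a=0$ and $b=1$, and so reproves \cite[Theorem 1.1]{CCY}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CCH} A. Chau, J. Chen and W. He, \emph{Entire self-similar solutions to Lagrangian mean curvature flow}, arXiv:0905.3869.

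\bibitem{CCY} A. Chau, J. Chen and Y. Yuan, \emph{Rigidity of entire self-shrinking solutions to curvature flows}, J. Reine Angew. Math. \textbf{664} (2012), 229--239.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems for Lagrangian self-shrinkers}, J. Reine Angew. Math. \textbf{692} (2014), 109--123.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HOW} R. Huang, Q. Ou and W. Wang, \emph{On the entire self-shrinking solutions to Lagrangian mean curvature flow II}, Calc. Var. Partial Differential Equations; arXiv:1904.07713. Numbering refers to the arXiv text.

\bibitem{HW} R. Huang and Z. Wang, \emph{On the entire self-shrinking solutions to Lagrangian mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{41} (2011), 321--339.

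\bibitem{LXY} D. Li, Y. Xu and Y. Yuan, \emph{A pointwise approach to rigidity of almost graphical self-shrinking solutions of mean curvature flows}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3057--3061.

\bibitem{PW} Y. Pan and W. Wang, \emph{A Bernstein theorem for the self-shrinking $J$-equation and some generalizations}, arXiv:2606.29546 (2026).

\bibitem{WW} W. Wang, \emph{Rigidity of entire convex self-shrinking solutions to Hessian quotient flows}, arXiv:1610.09285.

\bibitem{WM} M. Warren, \emph{Calibrations associated to Monge--Amp\`ere equations}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3947--3962.

\end{thebibliography}

\end{document}
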